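# Interference Management with Local Channel Knowledge: Degrees of Freedom and Cache-Aided Delivery Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies fast-fading interference networks with local channel state information (CSI), where every node knows the coefficients of its own links exactly and no others. We prove that a fully connected single-antenna network of any size has at most 2 degr of freedom (DoF), even if every transmitter knows every message. With $M$-antenna transmitters and a controller that broadcasts $B\log P$ bits of CSI per slot, the bound is $2(M+B)$. This determines the normalized delivery time (NDT) of fully connected cache-aided networks with local CSI within a factor of 8. For partially connected linear networks with connectivity $L$, the NDT is $(1-\mu_R)\min\{L,1/\mu_R\}$ within a factor $O(\min\{L\mu_T,\log L\})$, whereas it is below $2(1-\mu_R)$ with global CSI. We also show that global CSI at the receivers does not restore linear DoF scaling. In particular, the $K$-user interference channel then has at most $2\sqrt K$ DoF instead of $K/2$. All converses allow nonlinear codes and arbitrary coded cache placement.

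**Index Terms.** Local channel state information, degrees of freedom, interference alignment, coded caching, partially connected network.

## I. Introduction

Interference alignment gives the $K$-user interference channel $K/2$ DoF [1], and it gives X networks a DoF that also grows linearly with their size [2]. Caches add transmitter cooperation and coded multicasting [3], and the resulting delivery time has been studied in fully connected networks [4]–[6] and partially connected linear networks [7], [8]. In these works, each transmitter's signal depends on the channels of other transmitters. Xu, Tao and Zheng [7] assume a central controller that collects all coefficients. They leave open what can be achieved without it, when transmitters and receivers have only local CSI.

The same question has accompanied interference alignment from the start. Iterative algorithms find alignment solutions using local measurements and repeated two-way transmission over a static channel [9]. Lee, Tandon and Heath [10] showed that local CSI at the transmitters is useful without such iterations if the receivers know the effective channels. They achieve $2K_T/(K_T+1)$ DoF in the X network with $K_T$ transmitters and two receivers, and $6/5$ in the three-user interference channel. Related models give each transmitter its own noisy estimate of the whole channel [11], or give each node a limited view of a static network [12].

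The closest converse is that of Davoodi and Jafar [13], who proved that the DoF collapse to 1 under finite-precision CSI at the transmitters. Their argument needs the coefficients to have a bounded density given the transmitters' knowledge. This fails under local CSI, since every coefficient is known exactly to the transmitter whose signal it multiplies. We are not aware of an earlier converse that rules out linear DoF scaling in this setting.

The main contributions are as follows.

- First, we prove that local CSI supports at most $2M$ sum DoF in a fully connected network with $M$-antenna transmitters, under arbitrary message sharing. This is tight within a factor of 2. A controller of rate $B\log P$ raises the bound by only $2B$.
- Second, we answer the question of [7]. With local CSI, time-shared coded multicasting is within a factor of 8 of the optimal NDT in fully connected networks. It is within a factor of $\min\{33L\mu_T,\,24+8\ln L\}$ in linear networks.
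- Finally, we give all receivers global CSI. The sum DoF is still at most $2\sqrt K$ in interference and X networks, and at most $2K/(1+\ln K)$ with full transmitter cooperation.

The main new idea is to account for the channel information carried by the transmitted signals. To reduce interference at a receiver, a transmitter must make its signal depend on the link to that receiver. We bound the reduction by the information that the signal reveals about the link. After the earlier transmitters' signals are added to it, these information terms telescope over the whole network.

The results give two insights.

- With local CSI, storing more of the library at the transmitters of a fully connected network improves the NDT by at most a constant factor. Receiver caches keep their full order of gain.
- The controller in [7] cannot be removed. Its coordination traffic must grow at least linearly with the sum DoF of any fully connected cluster that it serves.

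Section II gives the model. Section III proves the main converse, and Section IV applies it to the NDT. Section V treats global CSI at the receivers, and Section VI concludes.

*Notations:* $[K]=\{1,\dots,K\}$ and $[J:K]=\{J,\dots,K\}$. Logarithms $\log$ are to base 2. The floor $\lfloor\cdot\rfloor$ acts on the real and imaginary parts of each entry, and $\hat H(S|Q)\triangleq H(\lfloor S\rfloor\,|Q)$. Products of time sequences are taken slot by slot.

## II. System Model

### A. Network Model

There are $K_T$ transmitters with $M$ antennas each and $K$ single-antenna receivers. Receiver $i$ is connected to a set $\mathcal T_i$ of transmitters and observes

$$Y_i(t)=\sum_{j\in\mathcal T_i}h_{i,j}(t)X_j(t)+Z_i(t),\qquad t\in[T],$$

where $h_{i,j}(t)\in\mathbb C^{1\times M}$ and the noises are i.i.d. $\mathcal{CN}(0,1)$. Every codeword satisfies $\sum_t\|X_j(t)\|^2\le TP$. We write $\bar Y_i=Y_i-Z_i$.

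The channel entries are i.i.d. over links, antennas and time, as in [7]. They have a bounded density, and their magnitudes are bounded away from zero and infinity. Remark 2 removes these boundedness conditions.

The network is *fully connected* if $\mathcal T_i=[K_T]$ for all $i$. It is *linear* with connectivity $L\le K$ if $K_T=K+L-1$ and $\mathcal T_i=[i:i+L-1]$.

Let $\mathbf H$ denote all coefficients over all $T$ slots. The *column* $\mathbf h_j$ consists of those leaving transmitter $j$, and the *row* $\mathbf r_i$ of those entering receiver $i$. Under **local CSI**, transmitter $j$ knows $\mathbf h_j$ and receiver $i$ knows $\mathbf r_i$, exactly and noncausally. We also allow a controller to give all nodes a discrete function $\Omega$ of $\mathbf H$ with $H(\Omega)\le BT\log P$. The case $B=0$ means that there is no controller. There is no output feedback.

### B. Caching and Delivery Model

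The library $\mathbf W=(W_1,\dots,W_N)$ consists of $N\ge K$ independent files of $F$ bits. Transmitter $j$ caches an arbitrary function $U_j$ of the library of at most $\mu_TNF$ bits. Receiver $i$ caches an arbitrary function $V_i$ of at most $\mu_RNF$ bits.

In the delivery phase, receiver $i$ requests $W_{d_i}$, and the demand vector is known to all nodes. The codeword $X_j$ is a function of $(U_j,\mathbf h_j,\Omega)$. Receiver $i$ decodes from $(Y_i,V_i,\mathbf r_i,\Omega)$. A scheme is feasible if, for every demand, the error probability averaged over files, channels and noise vanishes as $F\to\infty$.

### C. Performance Metric

**Definition 1.** The NDT of a feasible scheme is $\lim_{P\to\infty}\limsup_{F\to\infty}T\log P/F$. Its infimum over feasible schemes is $\tau^*$.

Without caches, receiver $i$ wants an independent message $W_i$ of $F_i$ bits, and we set $F=\sum_iF_i$. The *sum DoF* is the largest achievable limit of $F/(T\log P)$.

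We write $a\lesssim b$ if $a\le b+cT\log\log P+o(F)$ for all large $P$, where $c$ depends only on the network size and the channel law. Such errors affect neither the NDT nor the DoF.

## III. Converse for Local CSI

### A. Entropy of a Channel-Dependent Input

A *signal* is a random sequence $S(t)$, $t\in[T]$, of fixed dimension and expected energy $O(PT)$. A *level sequence* is a random sequence of nonnegative integers $\lambda(t)$ with $\sum_t\mathbb E\lambda(t)=O(T\log P)$. Define

$$\langle\lambda\rangle=2\sum_t\mathbb E\lambda(t),\qquad [S]_\lambda=\big(\lfloor 2^{-\lambda(t)}S(t)\rfloor\big)_t,\qquad \ell(z)=\lceil\log(1+\|z\|)\rceil .$$

We use four elementary facts, proved in Appendix A.

- **(F1)** Every level sequence has $H(\lambda)\lesssim0$. For a signal $S$, the sequence $\ell(S(t))$ is a level sequence and $\langle\ell(S)\rangle\lesssim T\log P$.
- **(F2)** If $S(t)\in\mathbb C^k$ lies within $O(2^{\lambda(t)})$ of a point determined by $(Q,\lambda)$, then $\hat H(S|Q)\lesssim k\langle\lambda\rangle$. In particular, $\hat H(S)\lesssim kT\log P$. Also, $\hat H(S|Q)$ changes only by $O(T)$ if we add to $S$ a bounded perturbation or a function of $Q$, or multiply $S$ by matrices known from $Q$ that are bounded with bounded inverses.
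- **(F3)** If $G$ has law $\pi$ and lies in a set $\mathcal G$ determined by $Q$, then $I(G;Q)\ge\mathbb E\log(1/\pi(\mathcal G))$.
- **(F4)** If $S$ and $S'$ are functions of $(\Theta,Q)$ and $(\Theta',Q)$, respectively, and $\|S(t)-S'(t)\|=O(2^{\lambda(t)})$, then $H([S]_\lambda|\lambda,Q)\lesssim I(\Theta;\Theta'|Q)$.

**Lemma 1.** *Let $A(t)\in\mathbb C^m$ and $O(t)\in\mathbb C^k$ be signals. Let $G(t)\in\mathbb C^{k\times m}$ have i.i.d. entries following the channel law, and let $Q$ be any random variable. The variables $A,O,G,Q$ may be arbitrarily dependent. There is a level sequence $\lambda$ such that*

$$H([A]_\lambda,[O]_\lambda|\lambda,Q)+k\langle\lambda\rangle\lesssim\hat H(GA+O|G,Q)+2I(G;\lfloor A\rfloor,\lfloor O\rfloor,Q).\tag{1}$$

*Consequently, for every bounded random sequence $G'(t)\in\mathbb C^{k\times m}$,*

$$\hat H(G'A+O|G',Q)\lesssim\hat H(GA+O|G,Q)+2I(G;\lfloor A\rfloor,\lfloor O\rfloor,Q).\tag{2}$$

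*Sketch of the proof:* Draw two conditionally independent inputs with the same output. If they are far apart, together they locate $G$ accurately. This limits how far apart they can be. The full proof is in Appendix A.

When the mutual information is zero, (2) is essentially the aligned image inequality of [13]. The two-sample argument is an entropy form of Kaufman's proof of the projection theorem [14], with conditionally independent copies used as in [15]. The additional term lets us apply it to inputs that depend on the channel.

### B. Replacing the Channel One Transmitter at a Time

**Example 1.** Two single-antenna transmitters share a symbol $a$ and send $X_1=a/h_{1,1}$ and $X_2=-a/h_{1,2}$. This cancels $a$ at receiver 1 using only local CSI, so the conclusion of [13] fails. However, given $a$, the signal $X_1$ reveals $h_{1,1}$ to a precision of about $\log P$ bits. One scalar signal can reveal only that much in total about the independent links $h_{1,1},h_{2,1},\dots$.

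Charging each transmitter separately in this way would give a bound proportional to $K_T$. The next lemma shows that all transmitters share a single budget.

Let $g=(g_j(t))$ be auxiliary $1\times M$ vectors following the channel law, independent of everything else. Take a list of transmitters, relabeled $1,\dots,J$, and a set $\mathcal U$ of receivers. Suppose that each $i\in\mathcal U$ is connected to exactly the first $J_i$ transmitters of the list. Define

$$A_j=\sum_{l\le j}\operatorname{diag}(g_l)X_l,\qquad \Xi=(\mathbf W,\ \Omega,\ g,\ \text{columns of the transmitters outside the list}).$$

**Lemma 2.** *Let the signals $O_i$ and the variables $Q_i$ be functions of $\Xi$, with $Q_i$ containing $g$. Then*

$$\sum_{i\in\mathcal U}\Big[\hat H\Big(\sum_{j\le J_i}g_jX_j+O_i\,\Big|\,Q_i\Big)-\hat H\Big(\sum_{j\le J_i}h_{i,j}X_j+O_i\,\Big|\,Q_i,h_{i,1},\dots,h_{i,J_i}\Big)\Big]\lesssim2\hat H(A_J|\Xi)+2H(\Omega).$$

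*Sketch of the proof:* Replace the actual coefficients by the auxiliary ones, one transmitter at a time. At step $j$, the transmitters already replaced are merged with transmitter $j$ into the single input $A_j$. Summed over the receivers, the cost of this step in (2) is an increment of conditional entropy from $A_{j-1}$ to $A_j$. The full proof is in Appendix B.

### C. Main Converse and Discussions

**Theorem 1.** *(Local CSI) Consider any topology and any set $\mathcal U$ of receivers. Let $\mathcal N$ be the set of transmitters connected to some but not all of them. Every feasible scheme satisfies, for every demand,*

$$H\big((W_{d_i})_{i\in\mathcal U}\,\big|\,V_{\mathcal U},U_{\mathcal N}\big)\lesssim2(M+B)\,T\log P.\tag{3}$$

*In particular, a fully connected network has at most $2(M+B)$ sum DoF, even if every transmitter knows every message.*

*Proof.* Relabel $\mathcal U=[n]$, and list the $J$ transmitters connected to all of $\mathcal U$. Put $D=(V_{\mathcal U},U_{\mathcal N})$ and

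$$Q_i=(g,\Omega,\mathbf h_{\mathcal N},D,W_{d_1},\dots,W_{d_i}),\qquad S_i=\sum_{j\le J}h_{i,j}X_j,\qquad \tilde S=\sum_{j\le J}g_jX_j .$$

Given $Q_{i-1}$, receiver $i$ can remove the signals of $\mathcal N$ and is left with $S_i+Z_i$. Given $\lfloor S_i\rfloor$, this observation supplies at most $T\log3$ further bits, because $S_i-\lfloor S_i\rfloor$ has squared magnitude at most 2. The library is independent of $(g,\mathbf H)$, so Fano's inequality gives

$$H(W_{d_i}|D,W_{d_1},\dots,W_{d_{i-1}})\lesssim\hat H(S_i|Q_{i-1},\mathbf r_i)-\hat H(S_i|Q_i,\mathbf r_i).\tag{4}$$

For the first term, apply (2) with $G=(g_j)_{j\le J}$, $G'=(h_{i,j})_{j\le J}$, $A=(X_j)_{j\le J}$ and $O=0$, taking $Q$ to be $Q_{i-1}$ without $g$. The mutual information is zero, so

$$\hat H(S_i|Q_{i-1},\mathbf r_i)\lesssim\hat H(\tilde S|Q_{i-1}).$$

For the second term, apply Lemma 2 with $O_i=0$. Summing (4) over $i$, we bound the left side of (3) by

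$$\hat H(\tilde S|Q_0)-\hat H(\tilde S|Q_n)+2\hat H(A_J|\Xi)+2H(\Omega).$$

Since $Q_n$ is a function of $\Xi$, we have $\hat H(\tilde S|Q_n)\ge\hat H(\tilde S|\Xi)$. Since $\tilde S$ is the sum of the $M$ entries of $A_J$, (F2) gives $\hat H(A_J|\Xi)\lesssim\hat H(\tilde S|\Xi)+(M-1)T\log P$. The bound becomes

$$\hat H(\tilde S|Q_0)+\hat H(\tilde S|\Xi)+2(M-1)T\log P+2H(\Omega)\lesssim2(M+B)T\log P .$$

The proof does not use equal file sizes. Taking $\mathcal U=[K]$ without receiver caches gives the DoF statement. ∎

**Remark 1** (Tightness). One transmitter that knows all messages achieves $\min\{M,K\}$ DoF by zero-forcing with truncated channel inversion. Hence, for $B=0$ and $K\ge M$, the cooperative sum DoF lies between $M$ and $2M$. With global CSI it is $\min\{MK_T,K\}$.

**Remark 2** (Rayleigh fading). Our DoF and NDT converses hold for every channel law with a density $f$ and a finite second moment. Call a slot good if all its coefficients satisfy $1/\Delta\le|h|\le\Delta$ and $f(h)\le\Delta$. Choose $\Delta$ so that a slot is bad with probability at most $\epsilon$. Reveal the set of bad slots and their coefficients to all nodes. Conditioned on these, the good slots satisfy the assumptions of Section II. By Jensen's inequality and (F2), the quantized outputs in bad slots have entropy $\lesssim O(\epsilon)T\log P$. Discarding them changes each Fano inequality by at most that amount. Let $P\to\infty$ and then $\epsilon\to0$.

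## IV. Delivery Time without a Central Controller

In this section $M=1$ and $B=0$. Define

$$\tau_0(n)\triangleq(1-\mu_R)\min\{n,1/\mu_R\}.$$

### A. Time-Shared Coded Multicasting

The achievable scheme is standard and uses no CSI at the transmitters. Decentralized coded caching [16] serves $n$ receivers over a shared link with load

$$\frac{(1-\mu_R)\big(1-(1-\mu_R)^n\big)}{\mu_R}\le\tau_0(n).$$

In a fully connected network with $\mu_T\ge1/K_T$, split each file into $K_T$ parts and store one part at each transmitter. The transmitters take turns multicasting for their parts, each at one DoF. This achieves the NDT $\tau_0(K)$.

In a linear network with $\mu_T\ge1/L$, split each file into $L$ parts and let transmitter $j$ store part $j\bmod L$, as in [7]. Use $L$ rounds, with one residue class of transmitters active in each round. Each receiver hears exactly one active transmitter, and each transmitter serves at most $L$ receivers. This achieves $\tau_0(L)$.

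### B. Optimal NDT and Discussions

Fix $n$ receivers and let their demands run through the $N$ cyclic shifts of $n$ consecutive files. For any function $D$ of the library, Shearer's inequality shows that some such demand satisfies

$$H\big((W_{d_i})_{i\in\mathcal U}|D\big)\ge\frac nNH(\mathbf W|D)\ge n\Big(F-\frac{H(D)}N\Big).\tag{5}$$

With Theorem 1, this yields

$$\tau^*\ge\tfrac12\,n\,(1-n\mu_R-|\mathcal N|\mu_T).\tag{6}$$

For $0<\nu\le1$, the integer $n\ge1$ nearest to $1/(2\nu)$ satisfies $n(1-n\nu)\ge(1-\nu^2)/(4\nu)$. Take $\nu=\mu_R$. If this integer exceeds $n_0$, or if $\mu_R=0$, then $n_0(1-n_0\mu_R)\ge n_0/2$. Therefore

$$\max_{n\in[n_0]}n(1-n\mu_R)\ge\tau_0(n_0)/4.\tag{7}$$

In a fully connected network $\mathcal N$ is empty, so (6) and (7) give the following result.

**Theorem 2.** *(Fully connected network) With local CSI and $\mu_T\ge1/K_T$,*

$$\tau_0(K)/8\le\tau^*\le\tau_0(K).$$

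**Theorem 3.** *(Linear network) With local CSI and $\mu_T\ge1/L$,*

$$\frac{\tau_0(L)}{\min\{33L\mu_T,\ 24+8\ln L\}}\le\tau^*\le\tau_0(L).$$

*Proof.* For $n\le L$ consecutive receivers, $|\mathcal N|=2(n-1)$. Put $\nu=\mu_R+2\mu_T$.

If $\nu\le1/2$, take $n$ nearest to $1/(2\nu)$. This is at most $L$ because $\nu\ge2/L$, and (6) gives $\tau^*\ge3/(32\nu)$. If $\nu>1/2$, taking $n=1$ gives $\tau^*\ge(1-\mu_R)/2$. In both cases $\tau^*\ge(1-\mu_R)/(11\nu)$. Since $\nu\le3L\mu_T/\min\{L,1/\mu_R\}$, the factor $33L\mu_T$ follows.

For the other factor, Appendix C proves that $n\le L$ consecutive receivers satisfy

$$H\big((W_{d_i})_{i\in\mathcal U}|V_{\mathcal U}\big)\lesssim(6+2\ln n)\,T\log P\tag{8}$$

for arbitrary transmitter caches. Combining (8) with (5) and (7) completes the proof. ∎

**Remark 3** (Value of the controller). With global CSI, [7] achieves an NDT of at most $(2-1/L)(1-\mu_R)$ for all $\mu_T\ge1/L$. At $\mu_T=1/L$, removing the controller therefore multiplies the optimal NDT by $\Theta(\min\{L,1/\mu_R\})$. Larger transmitter caches can recover at most a logarithmic factor of this loss.

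## V. Extension to Global CSI at the Receivers

In Example 1, receiver 2 does not know the effective coefficient of $a$. One may suspect that this uncertainty is the only cause of the collapse. We now give every receiver all of $\mathbf H$, while transmitter $j$ still knows only $\mathbf h_j$. The network is fully connected, with $M=1$, $B=0$, $K\ge2$ and no receiver caches.

In the *cooperative* case, all transmitters know all messages. In an *X network*, $W_i=(W_{i,j})_j$ has independent components, and transmitter $j$ knows only $W^{(j)}=(W_{i,j})_i$. The interference channel is the special case in which $W_{i,j}$ is empty for $i\ne j$.

**Theorem 4.** *(Local CSI at the transmitters only) For every $K_T$:*

*(a) In the cooperative case, the sum DoF is at most*

$$\frac{2K}{1+\sum_{n=1}^{K-1}1/n}\le\frac{2K}{1+\ln K}.$$

*(b) In an X network, the sum DoF is at most*

$$\min_{n\in[2:K]}\Big(\frac Kn+n-1\Big)\le2\sqrt K.$$

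The proof is in Appendix D. It shows that, against $n$ receivers observed jointly, independently informed transmitters can suppress only one of the $n$ output dimensions.

Part (b) is below $K/2$ for every $K\ge13$. For $K=2$ it equals 2, which the scheme of [10] approaches as $K_T\to\infty$. Part (a) has the order $K/\ln K$ found for completely outdated global CSI in [17].

## VI. Conclusion and Future Direction

In fast fading, no scheme using only local CSI reproduces the linear DoF scaling of interference alignment or cooperative zero-forcing. A fully connected single-antenna network has between 1 and 2 DoF. The optimal cache-aided delivery time is that of time-shared coded multicasting, within a constant factor in fully connected networks and at most a logarithmic factor in linear networks.

Several questions remain open. We have not determined the exact DoF between 1 and 2, nor whether the logarithmic factor in Theorem 3 is needed. With global CSI at the receivers, Theorem 4 excludes linear scaling but does not decide whether the DoF is bounded. With a controller, sharing an $m\times m$ channel achieves $m$ DoF at $B=m^2$, whereas Theorem 1 requires only $B\ge m/2-1$. Our proofs also use independence of the channel across slots and do not cover slow fading.

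## Appendix A: Proofs of (F1)–(F4) and Lemma 1

A nonnegative integer variable with mean $a$ has entropy at most $\log(e(a+1))$. Summing over $t$ and using concavity gives $H(\lambda)\lesssim0$. Jensen's inequality gives the rest of (F1).

For (F2), reveal $\lambda$. Then $\lfloor S(t)\rfloor$ has $O(4^{k\lambda(t)})$ possible values. The stated consequences follow by taking $\lambda=\ell(S)$ or $\lambda=0$.

For (F3), $I(G;Q)$ is the expected divergence of the conditional law of $G$ from $\pi$. A law supported on $\mathcal G$ has divergence at least $\log(1/\pi(\mathcal G))$.

For (F4), $[S]_\lambda$ has $O(1)$ possible values per slot given $(\Theta',\lambda,Q)$. Hence

$$H([S]_\lambda|\lambda,Q)\le I(\Theta,\lambda;\Theta'|Q)+O(T)\le I(\Theta;\Theta'|Q)+H(\lambda)+O(T).$$

We now prove Lemma 1. By (F2), we may replace $A$ and $O$ by their floors, which leaves $[A]_\lambda$ and $[O]_\lambda$ unchanged. Put $\Theta=(A,O)$ and $Y=\lfloor GA+O\rfloor$. Draw $\Theta'=(A',O')$ as a conditionally independent copy of $\Theta$ given $(G,Y,Q)$, and let $\lambda(t)=\ell(A(t)-A'(t))$.

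The two samples give the same $Y$, so

$$\|G(t)(A(t)-A'(t))+O(t)-O'(t)\|=O(1).\tag{9}$$

Fix $\Theta$ and $\Theta'$. In each row of $G(t)$, consider the entry that multiplies the largest component of $A(t)-A'(t)$. Given the other entries, (9) confines it to a set of probability $O(4^{-\lambda(t)})$. The rows and slots are independent, so (F3) gives

$$k\langle\lambda\rangle\lesssim I(G;\Theta,\Theta',Q).\tag{10}$$

The triples $(G,\Theta,Q)$ and $(G,\Theta',Q)$ have the same law. Expanding entropies gives

$$I(G;\Theta,\Theta'|Q)=2I(G;\Theta|Q)+I(\Theta;\Theta'|G,Q)-I(\Theta;\Theta'|Q).\tag{11}$$

Given $(G,Q)$, either sample determines $Y$, and the samples are independent given $Y$. Thus $I(\Theta;\Theta'|G,Q)=H(Y|G,Q)$. Combining this with (10) and (11),

$$I(\Theta;\Theta'|Q)+k\langle\lambda\rangle\lesssim H(Y|G,Q)+2I(G;\Theta,Q).$$

By (9), $\|\Theta(t)-\Theta'(t)\|=O(2^{\lambda(t)})$, so (F4) yields (1).

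Finally, $(G',\lambda,[A]_\lambda,[O]_\lambda)$ determines $G'A+O$ within $O(2^{\lambda(t)})$ in slot $t$. Therefore (F1), (F2) and (1) imply (2). ∎

## Appendix B: Proof of Lemma 2

Write $\Gamma_j=\operatorname{diag}(g_j)$ and $A_0=0$, and set

$$A_j^\circ=\Gamma_j^{-1}A_j=X_j+\Gamma_j^{-1}A_{j-1},\qquad \Xi_j=(\Xi,\mathbf h_{j+1},\dots,\mathbf h_J).$$

Fix $i$ with $J_i\ge1$. For $j\in[J_i]$, define

$$O_{i,j}=O_i+\sum_{l=j+1}^{J_i}h_{i,l}X_l,\qquad Y^{[j]}=h_{i,j}A_j^\circ+O_{i,j}.$$

Put $Y^{[J_i+1]}=\sum_{l\le J_i}g_lX_l+O_i$, and let

$$e_j=\hat H(Y^{[j]}|Q_i,h_{i,j},\dots,h_{i,J_i}).$$

The $i$th bracket in the lemma is $e_{J_i+1}-e_1$.

By substitution, $Y^{[j+1]}=G'A_j^\circ+O_{i,j}$, where $G'=h_{i,j+1}\Gamma_{j+1}^{-1}\Gamma_j$ for $j<J_i$ and $G'=g_j$ for $j=J_i$. In both cases, $G'$ is bounded and is a function of $Q=(Q_i,h_{i,j+1},\dots,h_{i,J_i})$. Both $Q$ and $O_{i,j}$ are functions of $\Xi_j$. Applying (2) with $G=h_{i,j}$ gives

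$$e_{j+1}-e_j\lesssim2I(h_{i,j};\lfloor A_j^\circ\rfloor,\Xi_j).\tag{12}$$

The pair $(\lfloor A_j^\circ\rfloor,\Xi_j)$ does not depend on the index $i$, and the links $h_{i,j}$ are independent parts of $\mathbf h_j$. Since $(\Xi_j,\mathbf h_j)=\Xi_{j-1}$,

$$\sum_{i:J_i\ge j}I(h_{i,j};\lfloor A_j^\circ\rfloor,\Xi_j)\le I(\mathbf h_j;\lfloor A_j^\circ\rfloor,\Xi_j)=I(\mathbf h_j;\Xi_j)+\hat H(A_j^\circ|\Xi_j)-\hat H(A_j^\circ|\Xi_{j-1}).$$

Because of local CSI, $X_j$ is a function of $\Xi_{j-1}$. By (F2), the last two terms therefore equal

$$\hat H(A_j|\Xi_j)-\hat H(A_{j-1}|\Xi_{j-1})$$

up to $O(T)$. Their sum over $j$ telescopes to $\hat H(A_J|\Xi)$.

The column $\mathbf h_j$ is independent of the components of $\Xi_j$ other than $\Omega$, taken jointly. The chain rule thus gives $\sum_jI(\mathbf h_j;\Xi_j)\le H(\Omega)$. Summing (12) over $i$ and $j$ proves the lemma. ∎

## Appendix C: Proof of (8)

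Take $\mathcal U=[n]$ with $n\le L$ and $D=V_{\mathcal U}$. Abbreviate $W_{d_i}$ to $W_i$, and put $\tilde Y_i=\sum_{j\in\mathcal T_i}g_jX_j$.

**Step 1: Replacing the channel.** As in (4),

$$H(W_i|D)\lesssim\hat H(\bar Y_i|\mathbf r_i,D)-\hat H(\bar Y_i|\mathbf r_i,D,W_i).$$

By (2), the first term is $\lesssim\hat H(\tilde Y_i|g,D)$.

Each receiver hears an initial segment of the left list $L,L-1,\dots,1$ and of the right list $L+1,\dots,L+n-1$. We apply Lemma 2 twice.

1. For the left list, let $O_i$ be the right part of $\bar Y_i$, and let $Q_i$ consist of $(g,D,W_i)$ and the right entries of $\mathbf r_i$.
2. For the right list, let $O_i$ be the left part of $\tilde Y_i$, and let $Q_i=(g,D,W_i)$.

Each application costs at most $2T\log P$. Hence

$$\sum_iH(W_i|D)\lesssim\sum_iI_i+4T\log P,\qquad I_i\triangleq I(W_i;\lfloor\tilde Y_i\rfloor\,|g,D).\tag{13}$$

**Step 2: Bounding $I_i$.** Apply (1) with $A=X_{\mathcal T_i}$, $O=0$, $G=g_{\mathcal T_i}$ and $Q=(D,W_i)$. This gives levels $\lambda_i$, which we realize on one probability space. Put $C_i=[X_{\mathcal T_i}]_{\lambda_i}$.

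Let $X$ collect all inputs, and define

$$\lambda_0=\ell(X),\qquad E=(D,\lambda_0,\dots,\lambda_n,[X]_{\lambda_0}).$$

Then $H(E|D)\lesssim0$, and

$$H(C_i|E,W_i)+\langle\lambda_i\rangle\lesssim\hat H(\tilde Y_i|g,D,W_i).\tag{14}$$

Fix any order of the receivers, and let $\Pi_i$ collect $(W_k,C_k)$ for all $k$ preceding $i$. Let $a_i(t)$ be the smallest integer $a$ with one of the following properties:

- $a\ge\lambda_0(t)$;
- $\mathcal T_i$ is covered by the sets $\mathcal T_k$ of preceding receivers with $\lambda_k(t)\le a$.

Put $b_i=\max\{a_i,\lambda_i\}$ and $\bar C_i=[X_{\mathcal T_i}]_{b_i}$. Given $E$, the variable $\bar C_i$ is a function of $C_i$ and also a function of $\Pi_i$. By (F2), $\hat H(\tilde Y_i|g,D)\lesssim H(\bar C_i|E)+\langle b_i\rangle$. Subtracting (14),

$$\begin{aligned}I_i&\lesssim I(W_i;\bar C_i|E)-H(C_i|E,W_i,\bar C_i)+\langle b_i-\lambda_i\rangle\\&\le H(W_i|E)-H(W_i,C_i|E,\Pi_i)+\langle b_i-\lambda_i\rangle.\end{aligned}$$

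Sum over $i$, apply the chain rule to the negative terms, and substitute in (13). Since $H(E|D)\lesssim0$,

$$H(W_1,\dots,W_n|D)\lesssim4T\log P+\sum_i\langle b_i-\lambda_i\rangle.\tag{15}$$

**Step 3: Averaging over the order.** Fix $t$ and the levels. The difference $b_i(t)-\lambda_i(t)$ counts the integers $u$ with $\lambda_i(t)\le u<a_i(t)$. For such a $u$, we have $0\le u<\lambda_0(t)$, and $i$ belongs to $\mathcal I_u=\{k:\lambda_k(t)\le u\}$.

Moreover, $i$ must be a new minimum or a new maximum among the members of $\mathcal I_u$ seen so far. Indeed, $k<i<k'$ in $[n]$ implies $\mathcal T_i\subseteq\mathcal T_k\cup\mathcal T_{k'}$.

In a uniformly random order, the expected number of such records is at most $2(1+\ln n)$. The average of the last sum in (15) is therefore at most

$$2(1+\ln n)\langle\lambda_0\rangle\lesssim2(1+\ln n)T\log P.$$

This proves (8). ∎

## Appendix D: Proof of Theorem 4

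Let $\mathbf W$ denote all messages. Fix a set $\mathcal S$ of $n\ge2$ receivers, and put

$$y=\hat H(\bar Y_{\mathcal S}|\mathbf H,W_{\mathcal S}).$$

Draw $\mathbf W'$ as a conditionally independent copy of $\mathbf W$ given $(\mathbf H,W_{\mathcal S},\lfloor\bar Y_{\mathcal S}\rfloor)$. Then $y=I(\mathbf W;\mathbf W'|\mathbf H,W_{\mathcal S})$.

Let $\delta_j$ be the difference between the two codewords of transmitter $j$, and put $\Delta_j=(h_{i,j}\delta_j)_{i\in\mathcal S}$. Define

$$\beta_0=0,\qquad \beta_j(t)=\max_{l\le j}\ell(\delta_l(t)),\qquad \lambda=\beta_{K_T}.$$

We first show that

$$\sum_jI(\mathbf h_j;\Delta_{j+1},\dots,\Delta_{K_T})\gtrsim(n-1)\langle\lambda\rangle.\tag{16}$$

The quantized outputs agree, so $\sum_l\Delta_l(t)$ is bounded. Thus $\Delta_{j+1},\dots,\Delta_{K_T}$ determine $\Delta_j(t)$ within $O(2^{\beta_{j-1}(t)})$.

Suppose that $\beta_j(t)-\beta_{j-1}(t)$ exceeds a sufficiently large constant. Every entry of $\Delta_j(t)$ then has magnitude of order $2^{\beta_j(t)}$. Fixing $i_0\in\mathcal S$, the $n-1$ ratios $h_{i,j}(t)/h_{i_0,j}(t)$ are determined within $O(2^{\beta_{j-1}(t)-\beta_j(t)})$. This confines the coefficients to a set of prior probability $O(4^{-(n-1)(\beta_j(t)-\beta_{j-1}(t))})$. In the remaining slots, the same probability bound is trivial.

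Revealing the levels has negligible cost by (F1). By (F3), the $j$th term in (16) is therefore $\gtrsim(n-1)\langle\beta_j-\beta_{j-1}\rangle$. Summing over $j$ gives (16).

**Part (a).** Each of $\mathbf W$ and $\mathbf W'$ is independent of $\mathbf H$. The identity (11) therefore gives $y\ge I(\mathbf H;\mathbf W,\mathbf W')$. The columns are independent, so

$$y\ge\sum_jI(\mathbf h_j;\mathbf W,\mathbf W',\mathbf h_{j+1},\dots,\mathbf h_{K_T})\gtrsim(n-1)\langle\lambda\rangle.$$

The last step uses (16) and the fact that $\Delta_l$ is a function of $(\mathbf W,\mathbf W',\mathbf h_l)$.

For any further receiver $k$, conditional independence and (F2) give

$$\hat H(\bar Y_k|\mathbf H,W_{\mathcal S},\lfloor\bar Y_{\mathcal S}\rfloor)=\hat H(\bar Y_k|\mathbf H,W_{\mathcal S},\lfloor\bar Y_{\mathcal S}\rfloor,\mathbf W')\lesssim\langle\lambda\rangle\lesssim\frac y{n-1}.$$

Write $y_n$ for the value of $y$ when $\mathcal S=[n]$. Fano's inequality now yields

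$$y_2\lesssim2T\log P-F_1-F_2,\qquad y_{n+1}\lesssim y_n+\frac{y_n}{n-1}-F_{n+1}.$$

Divide the second inequality by $n$ and sum over $n$. Since $y_K\ge0$,

$$F_1+F_2+\sum_{n=2}^{K-1}\frac{F_{n+1}}n\lesssim2T\log P.$$

Averaging over all orders of the receivers proves (a).

**Part (b).** Put $D_j=(W_{i,j})_{i\in\mathcal S}$ and $\Theta_j=(W^{(j)},W'^{(j)},\mathbf h_j)$.

The quantity $y$ is the divergence of the law of $(\Theta_j)_j$ from the law under which $\mathbf W'$ is drawn given $W_{\mathcal S}$ alone. In an X network, the latter law is a product over $j$. The chain rule for divergence gives

$$y=\sum_jI(W^{(j)};W'^{(j)}|\mathbf h_j,D_j)+\sum_jI(\Theta_j;\Theta_{j+1},\dots,\Theta_{K_T}).$$

Apply (F4) to the first sum and (16) to the second:

$$y\gtrsim\sum_jH([X_j]_\lambda|\lambda,\mathbf h_j,D_j)+(n-1)\langle\lambda\rangle.$$

Introduce $n$ auxiliary outputs $\tilde Y_k=\sum_jg_{k,j}X_j$, with fresh i.i.d. coefficients $g$. By (F2), the preceding inequality implies

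$$y\gtrsim\hat H(\tilde Y_{[n-1]}|g,\mathbf H,W_{\mathcal S}).$$

By (2) with $k=n$, $G=g$ and $Q=\mathbf H$, we also have $\hat H(\bar Y_{\mathcal S}|\mathbf H)\lesssim\hat H(\tilde Y_{[n]}|g,\mathbf H)$. Fano's inequality then gives

$$\sum_{i\in\mathcal S}F_i\lesssim\hat H(\bar Y_{\mathcal S}|\mathbf H)-y\lesssim T\log P+I(W_{\mathcal S};\lfloor\tilde Y_{[n-1]}\rfloor\,|g,\mathbf H).$$

Average over all sets $\mathcal S$ of size $n$. By independence of the messages and Shearer's inequality, the average of the last term is at most

$$\frac nK\hat H(\tilde Y_{[n-1]})\lesssim\frac{n(n-1)}KT\log P.$$

Hence $\sum_iF_i\lesssim(K/n+n-1)T\log P$. Taking $n=\lceil\sqrt K\rceil$ gives the bound $2\sqrt K$. ∎

## References

[1] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and the degrees of freedom of wireless X networks," *IEEE Trans. Inf. Theory*, 2009.

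[3] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[4] M. A. Maddah-Ali and U. Niesen, "Cache-aided interference channels," arXiv:1510.06121.

[5] F. Xu, M. Tao, and K. Liu, "Fundamental tradeoff between storage and latency in cache-aided wireless interference networks," arXiv:1605.00203.

[6] J. Hachem, U. Niesen, and S. Diggavi, "Degrees of freedom of cache-aided wireless interference networks," *IEEE Trans. Inf. Theory*, 2018.

[7] F. Xu, M. Tao, and T. Zheng, "Cache-aided interference management in partially connected linear networks," arXiv:1708.09117.

[8] M. Cheng, Y. Xie, Z. Huang, M. Zhang, and Y. Wu, "Coded caching scheme for partially connected linear networks via multi-antenna placement delivery array," arXiv:2310.17931.

[9] K. Gomadam, V. R. Cadambe, and S. A. Jafar, "A distributed numerical approach to interference alignment and applications to wireless interference networks," *IEEE Trans. Inf. Theory*, 2011.

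[10] N. Lee, R. Tandon, and R. W. Heath, Jr., "Distributed space-time interference alignment with moderately delayed CSIT," *IEEE Trans. Wireless Commun.*, 2015.

[11] P. de Kerret and D. Gesbert, "Degrees of freedom of the network MIMO channel with distributed CSI," *IEEE Trans. Inf. Theory*, 2012.

[12] V. Aggarwal, A. S. Avestimehr, and A. Sabharwal, "On achieving local view capacity via maximal independent graph scheduling," *IEEE Trans. Inf. Theory*, 2011.

[13] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

[14] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, 1968.

[15] N. H. Katz and T. Tao, "Bounds on arithmetic projections, and applications to the Kakeya conjecture," *Math. Res. Lett.*, 1999.

[16] M. A. Maddah-Ali and U. Niesen, "Decentralized coded caching attains order-optimal memory-rate tradeoff," *IEEE/ACM Trans. Netw.*, 2015.

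[17] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012.
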